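\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\mgo}{\mathfrak m}
\newcommand{\bgo}{\mathfrak b}
\newcommand{\ugo}{\mathfrak u}
\newcommand{\nucleo}{\mathbf T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\Att}{\mathtt A}
\newcommand{\Btt}{\mathtt B}
\newcommand{\Ftt}{\mathtt F}
\newcommand{\Utt}{\mathtt U}
\newcommand{\Vtt}{\mathtt V}
\newcommand{\Wtt}{\mathtt W}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\operatorname{diag}}
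\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The double of the restricted Jordan plane, revisited]
{The Drinfeld double of the restricted Jordan plane in characteristic $2$, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05, 16G60, 17B50.}

\begin{abstract}
Andruskiewitsch, Bagio, Della Flora and Fl\^ores showed that, in characteristic $2$,
the Drinfeld double of the restricted Jordan plane is an abelian extension whose cokernel
is a restricted enveloping algebra $\mathfrak u(\mathfrak m)$ of dimension $32$. They also proved that
$\mathfrak u(\mathfrak m)$ is tame and listed its indecomposable modules.
We give simpler proofs of these results. Two explicit $4\times 4$ matrices identify
$\mathfrak u(\mathfrak m)$ with an algebra of matrices over $\Bbbk[x,y]/(x^2,y^2)$,
and the classification then follows by linear algebra.
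The exact sequence is obtained without a presentation of the double.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The restricted Jordan plane and its double}
Let $\ku$ be an algebraically closed field of characteristic $2$. Cibils, Lauve and Witherspoon \cite{clw}
found that the Nichols algebra of a Jordan block of size $2$ and eigenvalue $1$ has dimension $16$.
This is the \emph{restricted Jordan plane}; its bosonization by the group of order $2$ is a Hopf algebra $H$ of
dimension $32$. In odd characteristic, the Drinfeld double of the analogous Hopf algebra maps onto
$\ugo(\mathfrak{sl}_2)$ with a local commutative Hopf kernel \cite{ap}. In characteristic $2$ the role of
$\mathfrak{sl}_2$ is played by a restricted Lie algebra $\mgo$ of dimension $5$, recalled in \S\ref{sub:m}.
The following are the two main results of Andruskiewitsch, Bagio, Della Flora and Fl\^ores in \cite{abdf}.

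\begin{maintheorem}\label{main:extension}
There is a normal, local, commutative Hopf subalgebra $\nucleo$ of $D(H)$ and an abelian exact sequence of Hopf algebras
\[\nucleo \hookrightarrow D(H) \overset{\pi}{\twoheadrightarrow} \ugo(\mgo).\]
\end{maintheorem}

\begin{maintheorem}\label{main:indec}
The representation type of $\ugo(\mgo)$ is tame. Up to isomorphism, its indecomposable modules are
two simple modules, their projective covers, and the members of eight families of string modules and two families of band modules.
\end{maintheorem}

We prove both in their explicit forms \cite[Theorems 2.9 and 4.1]{abdf}, using no result of that paper.

\subsection{Matrices and pencils}
The proof of Theorem \ref{main:indec} in \cite{abdf} determines in turn the simple modules (known from \cite{do}),
the extensions between them, their projective covers, primitive idempotents and the bound quiver of the basic algebra.
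It then applies the tameness of biserial algebras \cite{cb} and the classification of modules over special biserial
algebras \cite{ww}, and transports the answer through three equivalences. The later paper \cite{green} starts from
this classification and rewrites it in terms of syzygies.

We replace these steps by one observation. Let $\Lambda=\ku[x,y]/(x^2,y^2)$. Then
\begin{equation}\label{eq:matrices}
a=\begin{pmatrix}0&0&0&x\\ x&0&0&0\\ 0&1&0&0\\ 0&0&1&0\end{pmatrix},
\qquad
b=\begin{pmatrix}0&y&0&0\\ 0&0&1+xy&0\\ 0&0&0&1+xy\\ y&0&0&0\end{pmatrix}
\end{equation}
generate a subalgebra of $M_4(\Lambda)$ isomorphic to $\ugo(\mgo)$. The verification is short because $ab$ and $ba$ are diagonal.
It follows that $\ugo(\mgo)$-modules are the same as $\mathbb Z/2$-graded $\Lambda$-modules, and the indecomposable ones
are either free or given by a pair of linear maps. The entire proof of Theorem \ref{main:indec} rests only on the PBW theorem and the Jordan normal form.

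The last step is classical. Since $\Lambda$ is the group algebra of the Klein four group, it is a graded version of the
reduction to Kronecker's pencils made by Ba\v{s}ev and by Heller and Reiner; see \cite{ba,hr} and \cite[\S 4.3]{be}.
The shape of our matrix algebra is suggested by Ogievetsky's description of the blocks of the small quantum $\mathfrak{sl}_2$ by
matrices over a Grassmann algebra; see \cite{co,og}. Its Morita class agrees with the bound quiver algebra of
\cite[Theorem 3.16]{abdf}. The realization \eqref{eq:matrices} appears to be new.

\medbreak
Theorem \ref{main:extension} is deduced in \cite{abdf} from a presentation of $D(H)$, with normality checked by computation.
Related doubles are treated by generators and relations in \cite{lais}. We construct $\pi$ directly, and normality then follows
by counting dimensions. The underlying idea is that $H$ is itself an abelian extension, as noted in odd characteristic in
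\cite[Lemma 4.4]{an}. For semisimple Hopf algebras, Burciu proved that this property passes to the double \cite[Theorem 5.4]{bu}.

\medbreak
Section \ref{sec:double} proves Theorem \ref{main:extension}. Sections \ref{sec:matrix} and \ref{sec:indec} prove Theorem \ref{main:indec};
from Section \ref{sec:double} they need only \S\ref{sub:m}.

\subsection{Notations and conventions}
Modules are finite-dimensional left modules. For a Hopf algebra $L$ we write $\Delta(u)=u_{(1)}\ot u_{(2)}$, $L^+=\ker\varepsilon$,
and $\Pc(L)$ for the restricted Lie algebra of primitive elements.
A sequence $T\hookrightarrow L\overset{\pi}{\twoheadrightarrow}Q$ is \emph{exact} if $\ker\pi=LT^+$ and $T=L^{\mathrm{co}\,\pi}$;
it is \emph{abelian} if moreover $T$ is commutative and $Q$ is cocommutative.

An algebra $R$ is \emph{tame} if for each $d$ there are finitely many $(R,\ku[\tau])$-bimodules $N$, free of finite rank over $\ku[\tau]$,
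such that all but finitely many indecomposable $R$-modules of dimension $d$ are isomorphic to some $N/N(\tau-\lambda)$, $\lambda\in\ku$.

\section{The Drinfeld double as an abelian extension}\label{sec:double}

\subsection{The restricted Lie algebra \texorpdfstring{$\mgo$}{m}}\label{sub:m}
It has a basis $a,a',b,b',c$. Up to order, the nonzero brackets of basis elements are
\[ [a,b]=[a',b']=c,\qquad [a,c]=[a',b]=a,\qquad [b,c]=[a,b']=b,\]
and the $2$-operation sends $a,a',b,b',c$ to $a',0,b',0,c$ respectively.
Thus $\ugo(\mgo)$ is generated by $a,b,c$, which satisfy
\begin{equation}\label{eq:um}
\begin{gathered}
ab+ba=c,\qquad ac+ca=a,\qquad bc+cb=b,\\ a^4=b^4=0,\qquad c^2=c.
\end{gathered}
\end{equation}
These are defining relations. Indeed, the algebra they define is spanned by the $32$ monomials $a^ib^jc^k$ with $0\le i,j\le3$ and $0\le k\le1$,
while $\dim\ugo(\mgo)=2^5$ by the PBW theorem. Let $\bgo$ be the restricted subalgebra with basis $b,b',c$.

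\subsection{The bosonization and two Hopf algebra maps}
By \cite[Theorem 3.1 and Corollary 3.4]{clw}, $H$ has dimension $32$ and is generated by $g,x_1,x_2$ with defining relations
\begin{gather*}
g^2=1,\qquad gx_1=x_1g,\qquad gx_2=(x_1+x_2)g,\qquad x_1^2=x_2^4=0,\\
x_2^2x_1+x_1x_2^2=x_1x_2x_1,\qquad (x_1x_2)^2=(x_2x_1)^2.
\end{gather*}
Here $\Delta(g)=g\ot g$ and $\Delta(x_i)=x_i\ot1+g\ot x_i$. So there is a Hopf algebra map
\[p\colon H\to\ugo(\mgo),\qquad p(g)=1,\quad p(x_1)=0,\quad p(x_2)=a.\]

We shall use three textbook facts about a finite-dimensional Hopf algebra $L$ and a Hopf subalgebra $T$.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} The canonical Hopf algebra map $\ugo(\Pc(L))\to L$ is injective \cite[5.3.3 and 5.5.3]{mo}.
\item\label{H2} $L$ is free as a left and as a right $T$-module (Nichols--Zoeller) \cite[3.1.5]{mo}.
\item\label{H3} If $LT^+=T^+L$, then $T$ is normal and is the algebra of coinvariants of $L\to L/LT^+$ \cite[3.4.3]{mo}.
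\end{enumerate}

Put $h=1+g$, $x_{21}=x_1x_2+x_2x_1$ and $\delta=[x_2,-]$. Let $A$ be the subalgebra generated by $h,x_1,x_{21}$.

\begin{lemma}\label{lem:A}
$A$ is a Hopf subalgebra, stable under $\delta$, and
\[A\simeq\ku[h,x_1,x_{21}]/(h^2,x_1^2,x_{21}^2).\]
Let $\gamma,\beta,\beta'\in A^*$ be the coefficients of $h,x_1,x_{21}$ in the monomial basis of $A$.
There is a Hopf algebra isomorphism $A^{*\,\op}\simeq\ugo(\bgo)$ taking $\gamma,\beta,\beta'$ to $c,b,b'$.
\end{lemma}

\begin{proof}
We have $x_1x_{21}=x_1x_2x_1=x_{21}x_1$, $gx_{21}=x_{21}g$ and $x_{21}^2=x_1x_2^2x_1=0$.
So the three generators commute and have square zero, and $\dim A\le8$. Moreover
\begin{equation}\label{eq:delta}
\delta(h)=x_1g,\qquad \delta(x_1)=x_{21},\qquad \delta(x_{21})=x_1x_{21}.
\end{equation}
Hence $\delta(A)\subseteq A$ and $H=\sum_{n=0}^3Ax_2^n$, which forces $\dim A=8$.
For $u=h,x_1,x_{21}$, the element $\Delta(u)+u\ot1+1\ot u$ equals respectively
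\begin{equation}\label{eq:reduced}
h\ot h,\qquad h\ot x_1,\qquad x_1g\ot x_1.
\end{equation}
Thus $A$ is a finite-dimensional subbialgebra, hence a Hopf subalgebra.

The primitive elements of $A^*$ are the forms vanishing on $\ku1+(A^+)^2$. They have the basis $\gamma,\beta,\beta'$, and
are determined by their values at $h,x_1,x_{21}$. From \eqref{eq:reduced} we read
\[\gamma^2=\gamma,\qquad \beta^2=\beta',\qquad \beta'^2=0,\qquad [\beta,\gamma]=\beta.\]
So $\Pc(A^{*\,\op})\simeq\bgo$. The last claim follows from \ref{H1}, since $\dim\ugo(\bgo)=8$.
\end{proof}

From now on we identify $A^{*\,\op}$ with $\ugo(\bgo)\subseteq\ugo(\mgo)$. Restriction of forms to $A$ is then a Hopf algebra map
\[q\colon H^{*\,\op}\to\ugo(\mgo),\qquad\text{with image }\ugo(\bgo).\]

\subsection{The double}
As a coalgebra, $D(H)=H\ot H^{*\,\op}$. Both factors are Hopf subalgebras, $u\ot f$ is the product $uf$, and
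$fu=\langle f_{(1)},u_{(1)}\rangle\langle f_{(3)},\Ss(u_{(3)})\rangle\,u_{(2)}f_{(2)}$ for $u\in H$, $f\in H^*$.
By the antipode axiom, this rule is equivalent to
\begin{equation}\label{eq:cross}
\langle f_{(2)},u_{(2)}\rangle\,f_{(1)}u_{(1)}=\langle f_{(1)},u_{(1)}\rangle\,u_{(2)}f_{(2)}.
\end{equation}

\begin{prop}\label{prop:pi}
The formula $\pi(uf)=p(u)q(f)$ defines a surjective Hopf algebra map $\pi\colon D(H)\to\ugo(\mgo)$.
\end{prop}

\begin{proof}
Clearly $\pi$ is a surjective coalgebra map. It is multiplicative provided that
\begin{equation}\label{eq:cross-pq}
\langle f_{(2)},u_{(2)}\rangle\,q(f_{(1)})p(u_{(1)})=\langle f_{(1)},u_{(1)}\rangle\,p(u_{(2)})q(f_{(2)})
\end{equation}
for all $u$ and $f$. The elements $u$ satisfying \eqref{eq:cross-pq} for all $f$ form a subalgebra: for a product $uv$,
expand $\langle f,uv\rangle=\langle f_{(1)},u\rangle\langle f_{(2)},v\rangle$ and apply \eqref{eq:cross-pq} first to $u$ and then to $v$.
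For $u\in A$ we have $p(u)=\varepsilon(u)1$, and \eqref{eq:cross-pq} says that $f(vu)=f(uv)$ for all $v\in A$. This holds because $A$ is commutative.

It remains to take $u=x_2$. Put $\varphi=q(f)$ and $\varphi^g(v)=\varphi(gv)$ for $v\in A$. Then \eqref{eq:cross-pq} becomes
\begin{equation}\label{eq:skew}
\varphi\,a+a\,\varphi^g=\varphi\circ\delta .
\end{equation}
The map $\varphi\mapsto\varphi^g$ is an algebra automorphism of $A^{*\,\op}$. Each side of \eqref{eq:skew}, viewed as a function $\partial$ of $\varphi$, satisfies
$\partial(\psi\varphi)=\psi\,\partial(\varphi)+\partial(\psi)\,\varphi^g$. This is immediate on the left; on the right it follows from
\[\Delta(\delta v)=\delta(v_{(1)})\ot v_{(2)}+gv_{(1)}\ot\delta(v_{(2)}),\qquad v\in A.\]
So it suffices to check \eqref{eq:skew} on the generators $\gamma,\beta$. We have $\gamma^g=\gamma+1$ and $\beta^g=\beta$.
Since $\delta$ is a derivation of $A$ with values in $A^+$, the forms $\gamma\circ\delta$ and $\beta\circ\delta$ are primitive;
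by \eqref{eq:delta} they equal $0$ and $\gamma$. Thus \eqref{eq:skew} reads $ca+a(c+1)=0$ and $ba+ab=c$, which hold by \eqref{eq:um}.
\end{proof}

\subsection{The exact sequence}
The image of $p$ is $\ku[a]/(a^4)$, with $a$ primitive. Its dual is a Hopf subalgebra $B$ of $H^*$, with basis $\omega_0,\dots,\omega_3$ given by
$p(u)=\sum_n\omega_n(u)a^n$. Since $\omega_i\omega_j=\binom{i+j}{i}\omega_{i+j}$, where $\omega_n=0$ for $n>3$, we get
$B\simeq\ku[\omega_1,\omega_2]/(\omega_1^2,\omega_2^2)$. The next statement contains Theorem \ref{main:extension}.

\begin{theorem}\label{thm:extension}
The subspace $\nucleo=A\ot B$ is a normal Hopf subalgebra of $D(H)$. It is the local commutative algebra of dimension $2^5$ with generators $g,x_1,x_{21},\omega_1,\omega_2$ and relations
\[g^2=1,\qquad x_1^2=x_{21}^2=\omega_1^2=\omega_2^2=0.\]
The sequence $\nucleo\hookrightarrow D(H)\overset{\pi}{\twoheadrightarrow}\ugo(\mgo)$ is exact and abelian.
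\end{theorem}

\begin{proof}
For $u\in A$ and $f\in B$ we have $\langle f,u\rangle=\varepsilon(f)\varepsilon(u)$. This has two consequences. First, \eqref{eq:cross} gives $fu=uf$,
so $\nucleo$ is a Hopf subalgebra with the stated presentation. Second, $\pi(\nucleo^+)=0$.

Hence $D(H)\nucleo^+$ and $\nucleo^+D(H)$ lie in $\ker\pi$. By \ref{H2}, both have codimension $2^{10}/2^5=\dim\ugo(\mgo)$, so both equal $\ker\pi$.
Now \ref{H3} gives normality and exactness. Finally, $\ugo(\mgo)$ is cocommutative.
\end{proof}

\begin{remark}
This is the same sequence as in \cite[Theorem 2.9]{abdf}. To see it, grade $H$ by $\deg g=0$, $\deg x_i=1$. The generators $\gamma,w_1,w_2$ of $H^*$ used there are the
homogeneous forms given by\footnote{The formula for $w_i$ printed in \cite[\S2.3]{abdf} has an extra factor $\delta_{m,0}$. It must be dropped for $w_1$ to be primitive, as it is stated to be there.}
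\[\gamma(g^m)=m,\qquad w_1(x_ig^m)=\delta_{i,2},\qquad w_2(x_ig^m)=\delta_{i,1}.\]
Thus $\pi(\gamma)=c$, $\pi(w_2)=b$ and $w_1=\omega_1$. The $(1,1)$-components of $\Delta(x_1x_2)$, $\Delta(x_{21})$, $\Delta(x_2^2)$ are
\[x_1g\ot x_2+(x_1+x_2)g\ot x_1,\qquad x_1g\ot x_1,\qquad x_1g\ot x_2.\]
So $w_{21}=w_1w_2+w_2w_1$ takes the values $0,0,1$ on $x_1x_2g^m$, $x_{21}g^m$, $x_2^2g^m$, and vanishes in other degrees. That is, $w_{21}=\omega_2$.
\end{remark}

\section{\texorpdfstring{$\ugo(\mgo)$}{u(m)} as an algebra of matrices}\label{sec:matrix}

\subsection{The isomorphism}
Grade $\Lambda=\ku[x,y]/(x^2,y^2)$ over $\mathbb Z/2$ by $\Lambda_0=\ku\{1,xy\}$ and $\Lambda_1=\ku\{x,y\}$.
Let $E_{ij}$, $0\le i,j\le3$, be the matrix units of $M_4(\Lambda)$, and consider the subalgebra
\[R=\begin{pmatrix}
\Lambda_0&\Lambda_1&\Lambda_1&\Lambda_1\\
\Lambda_1&\Lambda_0&\Lambda_0&\Lambda_0\\
\Lambda_1&\Lambda_0&\Lambda_0&\Lambda_0\\
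\Lambda_1&\Lambda_0&\Lambda_0&\Lambda_0
\end{pmatrix},\qquad \dim R=32.\]

\begin{theorem}\label{thm:matrix}
The matrices \eqref{eq:matrices} and $c=\diag(0,1,0,1)$ define an isomorphism of algebras $\ugo(\mgo)\simeq R$.
\end{theorem}

\begin{proof}
Put $s=1+xy$, so that $s^2=1$. The matrices $a$ and $b$ are weighted cyclic shifts in opposite directions, and
\[ab=\diag(xy,xy,s,s),\qquad ba=\diag(xy,s,s,xy).\]
Hence $ab+ba=c=c^2$. Both shifts exchange even and odd indices, so $ac+ca=a$ and $bc+cb=b$. The fourth power of a shift is the product of its weights,
so $a^4=x^2=0$ and $b^4=y^2s^2=0$. By \eqref{eq:um} we obtain an algebra map $\ugo(\mgo)\to R$.

Its image contains $c=\diag(0,1,0,1)$ and $(ab)^2=\diag(0,0,1,1)$, hence every $E_{ii}$. It therefore contains the individual entries of $a$ and $b$:
\[E_{21},\quad E_{32},\quad sE_{12},\quad sE_{23},\quad xE_{10},\quad xE_{03},\quad yE_{30},\quad yE_{01}.\]
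As $(sE_{12})E_{21}(sE_{12})=E_{12}$, and likewise for $E_{23}$, it contains all $E_{ij}$ with $i,j\ge1$.
Then it contains $\Lambda_1E_{i0}$ and $\Lambda_1E_{0i}$ for $i\ge1$, whose products give the remaining basis elements $xyE_{ij}$ of $R$.
So the map is surjective, and both algebras have dimension $32$.
\end{proof}

\subsection{Simple modules and projective covers}
We identify $\ugo(\mgo)$ with $R$. If $M=M_0\oplus M_1$ is a graded $\Lambda$-module, then $R$ acts by matrix multiplication on the space of columns
\[\Ftt(M)=M_0\oplus M_1\oplus M_1\oplus M_1.\]
Morphisms of graded modules are required to preserve the degree.

\begin{coro}\label{cor:equiv}
The functor $\Ftt$ is an equivalence from graded $\Lambda$-modules to $\ugo(\mgo)$-modules.
\end{coro}

\begin{proof}
Given an $R$-module $N$, put $M_0=E_{00}N$ and $M_1=E_{11}N$, and let $x,y$ act on $M_0\oplus M_1$ through $x(E_{01}+E_{10})$ and $y(E_{01}+E_{10})$.
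This is a graded $\Lambda$-module $M$, and $n\mapsto(E_{00}n,E_{11}n,E_{12}n,E_{13}n)$ is a natural isomorphism $N\to\Ftt(M)$.
Applied to $N=\Ftt(M')$, the construction returns $M'$.
\end{proof}

Write $M[1]$ for $M$ with the two degrees interchanged. Since $(x,y)$ is a nilpotent ideal, the simple graded $\Lambda$-modules are $\ku$ and $\ku[1]$.
So the simple $\ugo(\mgo)$-modules are the trivial module $V_0=\Ftt(\ku)$ and the three-dimensional module $V_1=\Ftt(\ku[1])$.
The projective modules
\[P(V_0)\coloneqq RE_{00}=\Ftt(\Lambda),\qquad P(V_1)\coloneqq RE_{11}=\Ftt(\Lambda[1])\]
have dimension $8$. As $\Lambda$ is local, their tops are $V_0$ and $V_1$, so they are the projective covers.

\section{Indecomposable \texorpdfstring{$\ugo(\mgo)$}{u(m)}-modules}\label{sec:indec}

\subsection{The classification}
A \emph{pencil} $K$ is a pair of linear maps $x,y\colon X\to Y$ between finite-dimensional spaces. A morphism is a pair of linear maps $X\to X'$, $Y\to Y'$ intertwining $x$ and $y$.
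We regard $K$ as the graded $\Lambda$-module with even part $X$ and odd part $Y$, where $x$ and $y$ kill $Y$. This identifies pencils with a full subcategory of graded $\Lambda$-modules, closed under direct summands.

Table \ref{table} defines some pencils. In each row the $u_j$ are a basis of $X$, the $v_j$ are a basis of $Y$, and
\begin{equation}\label{eq:pencil}
xu_j=v_j,\qquad yu_j=v_{j-1}+\lambda v_j.
\end{equation}
A vector $v_j$ that is not listed stands for $0$, and $\lambda=0$ except in the last row.
The first two rows also make sense for $r=0$, where they give $I_0=\ku$ and $I_0^*=\ku[1]$. The pencil $I_r^*$ is the transpose of $I_r$, as one sees by reversing the dual basis.

\begin{table}[ht]
\caption{String and band modules ($r,n\ge1$)}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$K$ & ordered basis & $\Ftt(K)$ & $\Ftt(K[1])$\\ \hline
$I_r$ & $u_1,v_1,\dots,u_r,v_r,u_{r+1}$ & $\Utt_{1,r}$ & $\Utt_{3,r}$\\ \hline
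$I_r^*$ & $v_0,u_1,v_1,\dots,u_r,v_r$ & $\Utt_{2,r}$ & $\Utt_{4,r}$\\ \hline
$J_n(0)$ & $u_1,v_1,\dots,u_n,v_n$ & $\Vtt_{1,n-1}$ & $\Wtt_{1,n-1}$\\ \hline
$J_n(\infty)$ & $v_0,u_1,\dots,v_{n-1},u_n$ & $\Vtt_{2,n-1}$ & $\Wtt_{2,n-1}$\\ \hline
$J_n(\lambda)$, $\lambda\in\ku^\times$ & $u_1,v_1,\dots,u_n,v_n$ & $\Att_{\lambda,n}$ & $\Btt_{\lambda,n}$\\ \hline
\end{tabular}
\end{table}

To write down the modules in the last two columns, run through the ordered basis. Keep each even vector, and replace each odd vector by its three copies in $\Ftt$, in order.
Call the resulting basis $z_1,\dots,z_d$, and put $z_0=z_{d+1}=0$. By \eqref{eq:matrices} and \eqref{eq:pencil}:
\begin{itemize}[leftmargin=*,label=$\circ$]
\item $az_i=z_{i+1}$, except that $a$ kills the last copy of each $v_j$;
\item $bz_i=z_{i-1}$, except that $b$ kills the first copy of each $v_j$, and $bz_i=z_{i-1}+\lambda z_{i+3}$ when $z_i$ is the first copy of some $u_j$;
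\item $c$ fixes the first and third copies of each odd vector and kills the other $z_i$.
\end{itemize}
These are exactly the actions in \cite[Tables 1 and 2]{abdf}, under the same names. The first four rows give the eight families of string modules, and the last row gives the two families of band modules.

\begin{theorem}\label{thm:indec}
The modules $V_0$, $V_1$, $P(V_0)$, $P(V_1)$ and those in Table \ref{table} form a complete list, without repetitions, of the indecomposable $\ugo(\mgo)$-modules.
The algebra $\ugo(\mgo)$ is tame and not of finite representation type.
\end{theorem}

This is the precise form of Theorem \ref{main:indec}. The proof takes two lemmas.

\subsection{Reduction to pencils}

\begin{lemma}\label{lem:reduction}
An indecomposable graded $\Lambda$-module $M$ is isomorphic to $\Lambda$, to $\Lambda[1]$, or to $K$ or $K[1]$ for an indecomposable pencil $K$.
\end{lemma}

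\begin{proof}
Suppose that $xyM\ne0$. Choose a homogeneous $m$ with $xym\ne0$, and a linear form $\psi$ on $M$ with $\psi(xym)=1$ that vanishes on the other homogeneous component.
Every nonzero ideal of $\Lambda$ contains $xy$. Hence $\Lambda m$ is free of rank one, and it meets trivially the graded submodule
$M'=\{m'\in M:\psi(\Lambda m')=0\}$. As $M'$ has codimension at most $4$, we get $M=\Lambda m\oplus M'$, so $M=\Lambda m$.

Suppose that $xyM=0$. Then $x$ and $y$ kill $Y=xM+yM$. If $X$ is a graded linear complement of $Y$, then
$M=(X_0\oplus Y_1)\oplus(X_1\oplus Y_0)$ is the direct sum of a pencil and a shifted pencil, one of which must vanish.
\end{proof}

\subsection{Normal forms}
The following is Kronecker's theorem. To keep the classification self-contained we include a version of the classical proof by minimal indices, cf. \cite[Chapter XII]{ga}.

\begin{lemma}\label{lem:kronecker}
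The pencils $I_r$, $I_r^*$ $(r\ge0)$ and $J_n(\lambda)$ $(n\ge1$, $\lambda\in\ku\cup\{\infty\})$ form a complete list, without repetitions, of the indecomposable pencils.
\end{lemma}

\begin{proof}
A \emph{chain} of length $r+1$ in a pencil $K$ is a nonzero tuple $(\xi_1,\dots,\xi_{r+1})$ in $X$ with
\[y\xi_1=0,\qquad x\xi_j=y\xi_{j+1}\quad(1\le j\le r),\qquad x\xi_{r+1}=0.\]
This is the same as a nonzero morphism $I_r\to K$, $u_j\mapsto\xi_j$. It is also the same as a nonzero polynomial $\sum\xi_j\tau^{j-1}$ of degree at most $r$ killed by $y+\tau x$.
For $K=I_r$, the kernel of $y+\tau x$ over $\ku(\tau)$ is spanned by $\sum u_j\tau^{j-1}$. Hence $\End I_r=\ku$, and $I_r$, $I_r^*$ are indecomposable.

By the Jordan normal form of $x^{-1}y$, the indecomposable pencils with $x$ invertible are the $J_n(\lambda)$, $\lambda\in\ku$, without repetitions.
By that of $y^{-1}x$, those with $y$ invertible and $x$ singular are the $J_n(\infty)$. Comparing $\dim X$ and $\dim Y$, we see that the whole list has no repetitions.

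Now let $K$ be indecomposable. Suppose that it has a chain, and let $(\xi_1,\dots,\xi_{r+1})$ be a shortest one; then $\xi_{r+1}\ne0$.
If $r=0$, then $\ku\xi_1$ is a direct summand and $K\simeq I_0$. If $r\ge1$, let $W\subseteq Y^r$ be the subspace of all tuples
\[(y\eta_1,\ x\eta_1+y\eta_2,\ \dots,\ x\eta_{r-2}+y\eta_{r-1},\ x\eta_{r-1}),\qquad \eta_j\in X,\]
so $W=0$ when $r=1$. The tuple $(0,\dots,0,y\xi_{r+1})$ is not in $W$, since otherwise $(\eta_1,\dots,\eta_{r-1},\xi_{r+1})$ would be a shorter chain.
So there is a form $(\psi_1,\dots,\psi_r)$ on $Y^r$ that vanishes on $W$ and has $\psi_r(y\xi_{r+1})=1$. Vanishing on $W$ means that $\psi_jy=\psi_{j+1}x$ for $j<r$. Therefore
\[X\ni\xi\mapsto\sum_{j=1}^r\psi_j(x\xi)u_j+\psi_r(y\xi)u_{r+1},\qquad Y\ni\zeta\mapsto\sum_{j=1}^r\psi_j(\zeta)v_j\]
is a morphism $K\to I_r$ that does not kill $\xi_{r+1}$. The composite $I_r\to K\to I_r$ is then a nonzero scalar, and $K\simeq I_r$.
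Dually, if the transpose of $K$ has a chain, then $K\simeq I_r^*$.

If neither has a chain, then $y+\tau x$ is bijective over $\ku(\tau)$. So $w=y+\mu x$ is invertible for some $\mu\in\ku$, and $w^{-1}x$ is a single Jordan block because $K$ is indecomposable.
Either this block is invertible, and then so is $x$; or it is nilpotent, and then $y=w(1+\mu w^{-1}x)$ is invertible. In both cases $K$ is one of the $J_n(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indec}}
By Corollary \ref{cor:equiv} we may work with graded $\Lambda$-modules. Lemmas \ref{lem:reduction} and \ref{lem:kronecker} show that the indecomposable ones are
$\ku$, $\ku[1]$, $\Lambda$, $\Lambda[1]$, and the $K$ and $K[1]$ with $K$ in Table \ref{table}.

There are no repetitions. The modules $\ku$, $\ku[1]$ are the only ones killed by both $x$ and $y$, and $\Lambda$, $\Lambda[1]$ are the only ones not killed by $xy$;
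within each pair the tops differ. For $K,L$ in the table, $K\not\simeq L[1]$, because $x$ and $y$ kill the even part of $L[1]$ but not that of $K$.
Lemma \ref{lem:kronecker} separates the remaining cases.

Finally, in each dimension $d$ there are only finitely many indecomposable modules besides the $\Att_{\lambda,n}$ and $\Btt_{\lambda,n}$ with $d=4n$.
Replace $\lambda$ by an indeterminate $\tau$ in \eqref{eq:pencil}, for the last row of the table, and apply $\Ftt$. This gives two $(\ugo(\mgo),\ku[\tau])$-bimodules,
free of rank $4n$ over $\ku[\tau]$, which specialize to $\Att_{\lambda,n}$ and $\Btt_{\lambda,n}$ at $\tau=\lambda$.
So $\ugo(\mgo)$ is tame, and it is not of finite type because the list is infinite. \qed

\end{document}
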